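\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The sign of the Casimir force,\\ without mirror symmetry or antimatter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I show that the retarded electromagnetic interaction of two quantum probes is superharmonic in their relative position, provided each probe is described by a positive measure on Euclidean currents. The proof needs neither linear response nor an expansion in the charge. It follows that any two neutral probes of this kind attract across a plane once they are allowed to slide along it, and that any two neutral spherical ones attract at all distances before contact. For such probes of the Maxwell vacuum this removes both mirror symmetry and charge conjugation from the theorem of Bachas \cite{B}. It also extends the Earnshaw theorem of Rahi, Kardar and Emig \cite{RKE} to nonlinear quantum matter. In an interacting vacuum superharmonicity can fail, but I prove that it holds for rings of mirror images.
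\end{abstract}

\vskip 8mm

Neutral bodies that are close, but not in contact, interact through the fluctuations of their charges and of the electromagnetic field \cite{Cas}. The force is usually attractive, and it makes the parts of small machines stick together. One would like to know how general this attraction is, and which properties of shape or material could reverse it.

Kenneth and Klich proved that a dielectric attracts its mirror image \cite{KK}. Bachas traced this to reflection positivity, and showed that the energy of any mirror pair of charge-conjugate probes is a concave, non-decreasing function of their distance \cite{B}. His theorem applies to confined quantum particles, but, as he pointed out, one of the probes must then be made of antimatter. Neither hypothesis can simply be deleted. Mirror-image dipoles of ordinary matter repel, and so can two conductors separated by a plane \cite{Levin}.

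The closest result that needs no symmetry is due to Rahi, Kardar and Emig \cite{RKE}. They showed that the energy has a non-positive Laplacian in two cases: classical charges with instantaneous Coulomb forces, and \emph{linear} dielectric or diamagnetic media with retardation. For quantum charges with Coulomb forces, Lieb and Thirring proved that distant neutral molecules can be oriented so as to bind \cite{LT}, and Anapolitanos, Lewin and Roth proved monotonicity of the energy of two atoms at large distance \cite{ALR}. With retardation, the results on the sign for ordinary matter that I know of rely on linear response or on an expansion; see for example \cite{MS,SK,Zhu}.

Here I prove an attraction theorem for ordinary, nonlinear quantum matter with full retardation, at any coupling, temperature and separation. The probes may differ in shape and composition. The new step is to displace one probe in Euclidean \emph{time} as well as in space. This leaves the energy unchanged, but it turns the Helmholtz equation obeyed by the interaction into the four-dimensional Laplace equation. The geometric consequences then follow from the minimum principle.

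\vskip 1mm

I use Heaviside--Lorentz units with $\hbar=c=1$, and a Euclidean time $t$ of period $\beta$. For a real conserved current $j$ of compact support, the free Maxwell field gives
\begin{equation}\label{gauss}
\bigl\langle e^{\,i\int j^\mu A_\mu}\bigr\rangle=e^{-\frac12\|j\|^2},\qquad
\|j\|^2=\sum_{\mu=0}^3\iint j^\mu(x)\,G(x-x')\,j^\mu(x')\ \ge 0\ ,
\end{equation}
where
\begin{equation}\label{G}
G(t,{\bf x})=\frac1\beta\sum_{\omega\in 2\pi\mathbb Z/\beta}e^{i\omega t}\,\frac{e^{-|\omega||{\bf x}|}}{4\pi|{\bf x}|}
\end{equation}
is the Green function of the Laplacian on $S^1\times\mathbb R^3$. As in \cite{B}, a probe is a functional $f(A)$ inserted in the path integral. I call it \emph{positive} if
\begin{equation}\label{probe}
f(A)=\int d\nu(j)\ e^{\,i\int j^\mu A_\mu}\ ,
\end{equation}
with the following properties:
\begin{itemize}
\item[(i)] $\nu$ is a nonzero positive measure on real conserved currents, all supported in a fixed compact region $K$ of space;
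\item[(ii)] $\nu$ is invariant under translations of $t$;
\item[(iii)] $\int d\nu\,(1+\|j\|^2)<\infty$.
\end{itemize}
The main examples are listed below, with $\varphi$ a smooth form factor of small support.

\vskip 5mm
\begin{center}
\begin{tabular}{|c||c|c|}\hline
probe & current $(j^0,{\bf j})$ & measure $\nu$\\ \hline
&&\\[-3mm]
fixed charges & $\sum_i q_i\,\varphi({\bf x}-{\bf x}_i)\,(1,{\bf 0})$ & a point mass\\[2mm]
quantum charges & $\sum_i q_i\,\varphi({\bf x}-{\bf x}_i(t))\,(1,\dot{\bf x}_i)$ & $[D{\bf x}_i]\,e^{-I}$\\[2mm]
polarizable body & $(-\nabla\!\cdot{\bf P},\ \partial_t{\bf P}+\nabla\!\times{\bf M})$ & $[D{\bf P}\,D{\bf M}]\,e^{-I}$\\[2mm] \hline
\end{tabular}
\end{center}
\vskip 5mm

In the second row $I=\int_0^\beta dt\,(\sum_i\frac12m_i\dot{\bf x}_i^2+V)$, where $V$ is any many-body potential that is bounded below and includes hard walls. The paths are periodic, up to a permutation in the case of bosons. This is the usual loop representation of spinless non-relativistic quantum electrodynamics \cite{BMR}.\footnote{The stochastic integrals are taken in the Stratonovich sense. For a Brownian bridge with endpoints in $K$, the mean square of $\int e^{-i{\bf k}\cdot{\bf x}-i\omega t}\circ d{\bf x}$ is at most $C(1+k^2)$, uniformly in $\omega$. Since $\sum_\omega\int d^3k\,|\hat\varphi|^2(1+k^2)/(k^2+\omega^2)$ is finite, (iii) holds.} It includes a confined hydrogen atom, or helium in a spin singlet, when the Zeeman coupling is dropped.

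In the third row ${\bf P}$ and ${\bf M}$ are smeared fields with any real, time-translation invariant action for which (iii) holds. A Gaussian measure with covariances $\epsilon-1\ge0$ and $\mu^{-1}-1\ge 0$ describes a linear medium, and infinite covariance a perfect conductor. Anharmonic actions describe nonlinear media. Two clarifications are in order.
\begin{itemize}
\item Positivity is a physical restriction. It implies the diamagnetic inequality $|f(A)|\le f(0)$, and it excludes paramagnets and permanent magnets. Fermi exchange signs also spoil it in general.
\item Condition (iii) is a short-distance cutoff, playing the role of the lattice in \cite{B}. The final inequalities contain neither the cutoff nor $\beta$. Their non-strict forms therefore persist in any limit in which the energy converges uniformly away from contact. I do not discuss the existence of such limits, which include point charges, perfect conductors and zero temperature.
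\end{itemize}

\vskip 1mm

Consider now two positive probes, $a=1,2$. In isolation, probe $a$ has partition function $Z_a=\int d\nu_a\,e^{-\|j\|^2/2}$, and its current is distributed according to the probability measure $dP_a=Z_a^{-1}e^{-\|j\|^2/2}d\nu_a$. The mean current $\bar\jmath_a=\int j\,dP_a$ is static. I write $Q_a=\int d^3x\,\bar\jmath_a^{\,0}$, and call the probe neutral if $Q_a=0$.

Displace probe 2 by $y=(\tau,{\bf r})$, with ${\bf r}$ in the open set ${\cal D}$ where $K_1$ and $K_2+{\bf r}$ are disjoint. The interaction free energy $E$ is given by
\begin{equation}\label{E}
e^{-\beta E}=\frac1{Z_1Z_2}\int d\nu_1\,d\nu_2\ e^{-\frac12\|j_1+j_2(\,\cdot\,-y)\|^2}
=\int dP_1\,dP_2\ e^{-S(y)}\ ,
\end{equation}
where
\begin{equation}\label{S}
S(y)=\sum_\mu\iint j_1^\mu(x)\,G(x-x'-y)\,j_2^\mu(x')\ .
\end{equation}
By (ii), $E$ depends on ${\bf r}$ but not on $\tau$. I denote by $\langle\cdot\rangle_{\bf r}$ and ${\rm Var}_{\bf r}$ the mean and variance in the probability measure $e^{\beta E-S}dP_1dP_2$. Three elementary facts will be needed.

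First, the integrand in the middle of (\ref{E}) is at most one. Hence $E$ is bounded below, uniformly in the positions and orientations of the probes.

Second, because the supports are disjoint, $S$ is a harmonic, and thus real-analytic, function of $y$ for every pair of currents. Its derivatives obey
\begin{equation}\label{bound}
|\partial^kS|\le C_k({\bf r})\,\|j_1\|\,\|j_2\|\ ,
\end{equation}
where $C_k$ is locally bounded on ${\cal D}$ and is $O(r^{-1-k})$ at infinity. Indeed $\|j\|$ dominates the Sobolev norm $H^{-1}$, and the kernel in (\ref{S}) is smooth near the supports. By (iii) and dominated convergence, (\ref{E}) may be differentiated twice under the integral, and $E\to0$ as $r\to\infty$.

Third, Jensen's inequality gives
\begin{equation}\label{cl}
E({\bf r})\ \le\ E_{\rm cl}({\bf r})\equiv\sum_\mu\iint d^3x\,d^3x'\
\frac{\bar\jmath_1^{\,\mu}({\bf x})\,\bar\jmath_2^{\,\mu}({\bf x}')}{4\pi|{\bf x}-{\bf x}'-{\bf r}|}\ ,
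\end{equation}
with equality only if $S(0,{\bf r})=\beta E_{\rm cl}({\bf r})$ almost surely. Suppose that equality holds on an open set. Applying this on a countable dense subset, and using the analyticity of $S$ and $E_{\rm cl}$, we find that it holds on the whole connected component of ${\cal D}$. Note also that the spatial components of $\bar\jmath_a$ integrate to zero, by current conservation. The monopole term of $E_{\rm cl}$ is therefore $Q_1Q_2/4\pi r$.

\vskip 1mm

The main result can now be stated. It holds for any two positive probes.

\vskip 2mm
\noindent{\bf (A)} \emph{Everywhere in ${\cal D}$,}
\begin{equation}\label{main}
\nabla^2E({\bf r})\ =\ -\frac1\beta\,\sum_{\mu=0}^3{\rm Var}_{\bf r}\Bigl(\frac{\partial S}{\partial y^\mu}\Bigr)\ \le\ 0\ .
\end{equation}

\noindent{\bf (B)} \emph{Let $K_1$ lie below and $K_2$ above the plane $z=0$, and write ${\bf r}=(\boldsymbol\rho,z)$ with $z>0$. Then
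\[
E_{\rm pl}(z)=\inf_{\boldsymbol\rho}E(\boldsymbol\rho,z)
\]
is concave and non-decreasing. Suppose that both probes are neutral, and that $E$ does not vanish identically for $z>0$. Then $E_{\rm pl}$ is negative and strictly concave, the infimum is attained, and $\partial_zE>0$ at every minimizer.}

\vskip 2mm
\noindent{\bf (C)} \emph{Let $K_a$ lie in the ball of radius $R_a$ about the origin, and for $r>R_1+R_2$ set
\[
D(r)=\min_{|{\bf r}|=r}E({\bf r})-\frac{Q_1Q_2}{4\pi r}\ .
\]
Then $D\le0$, and $r^2\,dD/dr$ is non-negative and non-increasing. It is strictly positive unless $E=Q_1Q_2/4\pi r$ throughout this region. Derivatives are one-sided where necessary.}
\vskip 2mm

To prove (A), differentiate the logarithm of (\ref{E}) twice with respect to any one of the four components of $y$:
\begin{equation}\label{second}
-\beta\,\partial_\mu^2E={\rm Var}_{\bf r}(\partial_\mu S)-\langle\partial_\mu^2S\rangle_{\bf r}\ .
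\end{equation}
Now sum over $\mu$. On the left, the $\mu=0$ term vanishes because $E$ does not depend on $\tau$. On the right, the last terms add up to zero because $S$ is harmonic in four dimensions. This is (\ref{main}).

For static classical charges the time derivative is absent, and (\ref{main}) reduces to a formula of \cite{RKE}. With retardation, each frequency component of $S$ obeys $\nabla^2S_\omega=\omega^2S_\omega$. The spatial derivatives alone then leave a term $-\sum_\omega\omega^2\langle S_\omega\rangle_{\bf r}$. For linear media the frequencies decouple, and its sign can be read off from the $T$-matrices \cite{RKE}. For nonlinear matter they are all mixed, but the $\mu=0$ case of (\ref{second}) identifies this term as a variance.

Any number of positive spectators can be merged with probe 1, by multiplying their functionals. Thus no arrangement of positive probes can hold one of them in stable equilibrium.

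\vskip 1mm

The proof of (B) starts with the classical three-lines argument \cite{PW}. Fix $0<z_1<z_2$, and let $\ell(z)$ be the linear function that agrees with $E_{\rm pl}$ at $z_1$ and $z_2$. For $\delta>0$ the function
\begin{equation}
E(\boldsymbol\rho,z)-\ell(z)+\delta\,(\rho^2-2z^2+2z_2^2)
\end{equation}
is superharmonic in the slab $z_1\le z\le z_2$. It is non-negative on both faces, and also at large $\rho$ since $E$ is bounded below. By the minimum principle it is non-negative throughout the slab. Letting $\delta\to0$ gives $E_{\rm pl}\ge\ell$, so $E_{\rm pl}$ is concave. A concave function that is bounded below on a half-line cannot decrease. Since $E\to0$ at infinity, we also have $E_{\rm pl}\le0$ and $E_{\rm pl}(\infty)=0$.

Suppose next that the probes are neutral. Then $E_{\rm cl}$ is harmonic and $O(r^{-3})$, with correspondingly decaying derivatives. Its integral over $\boldsymbol\rho$ is linear in $z$ and tends to zero at large $z$, so it vanishes. If $E_{\rm pl}(z_0)=0$ for some $z_0$, monotonicity and (\ref{cl}) give $0\le E\le E_{\rm cl}$ for all $z\ge z_0$. The vanishing integral forces $E=E_{\rm cl}=0$ there. By the remark after (\ref{cl}), the same holds for all $z>0$, which is the excluded case.

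Hence $E_{\rm pl}<0$, and the infimum is attained at a finite point $\boldsymbol\rho_*$. A negative concave function that tends to zero has strictly positive one-sided derivatives. Since $E(\boldsymbol\rho_*,\cdot)$ touches $E_{\rm pl}$ from above at $z$,
\begin{equation}
\partial_zE(\boldsymbol\rho_*,z)\ \ge\ E_{\rm pl}'(z+)\ >\ 0\ .
\end{equation}
Finally, if $E_{\rm pl}$ were linear on an interval, the non-negative superharmonic function $E-E_{\rm pl}$ would vanish at an interior point of the corresponding slab. It would then vanish throughout the slab, which contradicts $E\to0$ at large $\rho$. This proves (B).

\vskip 1mm

For positive probes of the Maxwell vacuum, (B) contains the theorem of \cite{B}. Let $\Theta$ be reflection combined with complex conjugation, and take the pair $f$, $\Theta(f)$. The second probe is positive if the first is, its currents being reflected and reversed in sign. The Schwarz inequality of \cite{B},
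\[
|\langle f_1\Theta(f_2)\rangle|^2\le\langle f_1\Theta(f_1)\rangle\,\langle f_2\Theta(f_2)\rangle\ ,
\]
applied to two lateral translates of $f$, shows that the mirror position is a lateral minimum. So $E_{\rm pl}$ is exactly the mirror energy $E_{\rm mir}$. The role of the symmetry is only to locate the minimizer. Moreover (A) sharpens concavity to
\begin{equation}
-E_{\rm mir}''(z)\ \ge\ \bigl(\partial_x^2E+\partial_y^2E\bigr)\big|_{\boldsymbol\rho=0}\ \ge\ 0\ .
\end{equation}

To see what happens without charge conjugation, take two point dipoles ${\bf d}_1=-{\bf d}_2=d\,\hat{\bf z}$. These are mirror images made of the same kind of matter, and
\begin{equation}
E(\boldsymbol\rho,z)=\frac{d^2}{4\pi}\,\frac{2z^2-\rho^2}{(z^2+\rho^2)^{5/2}}\ .
\end{equation}
They repel in the mirror position, which is a lateral maximum. The minimum lies at $\rho=2z$, where $E_{\rm pl}=-d^2/(2\pi\,5^{5/2}z^3)$ is indeed concave and increasing. Similarly, the repelled particle of \cite{Levin} sits on the axis of a hole in a plate, and not at a global lateral minimum.

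\vskip 1mm

The proof of (C) is the spherical version of the same argument. Compare $E$, on a spherical shell, with the harmonic function $b+b'/r$ that matches its minima on the two boundary spheres. The minimum principle shows that $D$ is a concave function of $s=1/r$. By Newton's theorem, the average of $E_{\rm cl}$ over a sphere is $Q_1Q_2/4\pi r$, so (\ref{cl}) gives $D\le0$.\footnote{Averaging away the multipoles in this manner is also a key step in \cite{LT}.} Furthermore $D\to0$ as $s\to0$. Concavity then implies that
\begin{equation}
r^2\,\frac{dD}{dr}=-\frac{dD}{ds}\ \ge\ -\frac{D}{s}\ \ge\ 0\ ,
\end{equation}
and that the left-hand side does not increase with $r$.

If the left-hand side vanishes at $r_0$, then $D=0$ for all $r\ge r_0$. In that region $Q_1Q_2/4\pi r\le E\le E_{\rm cl}$. The two outer members have the same spherical average, so all three are equal. By the remark after (\ref{cl}), the equality extends to all $r>R_1+R_2$. This proves (C).

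When both probes are spherically symmetric, no minimization is needed. At large distance, (\ref{G}), (\ref{bound}) and dominated convergence give $r^2E'=r^2\langle\partial_rS\rangle_{\bf r}/\beta\to-Q_1Q_2/4\pi$. Integrating (\ref{main}) inwards we obtain an exact formula for the force:
\begin{equation}\label{force}
r^2E'(r)=-\frac{Q_1Q_2}{4\pi}+\frac1\beta\int_r^\infty du\ u^2\sum_{\mu=0}^3{\rm Var}_{u}(\partial_\mu S)\ .
\end{equation}
Any two neutral spherical positive probes therefore attract, from contact to infinity, unless they do not interact at all. Their energy obeys $E''\le-2E'/r$. This covers two different confined atoms across the London, Casimir--Polder and thermal regimes. It also covers freely rotating molecules, since a thermal average over orientations makes $\nu$ rotation invariant.

One may instead minimize over orientations. An infimum of concave non-decreasing functions has the same two properties, and the decay (\ref{bound}) is uniform in the orientations. Thus, for neutral probes that interact at all, the energy minimized over rotations and sliding increases strictly with the width of the gap. The tendency to collapse found in \cite{B} for conjugate pairs is shared by all such probes.

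\vskip 1mm

The argument adapts to other environments, as the following cases show. I state only the non-strict conclusions.

\begin{itemize}
\item Let the probes be added to a homogeneous dielectric with
$\epsilon(i\omega)=1+\int_0^\infty d\sigma(\Omega)/(\Omega^2+\omega^2)$, where $\sigma$ is a finite positive measure and $\epsilon(0)<\infty$. The kernel in (\ref{gauss}) becomes $1/(k^2+\epsilon\omega^2)$, with an extra factor $1/\epsilon$ for $\mu=0$. Now
\[
\epsilon\,\omega^2=\omega^2+\int_{-\infty}^\infty dt\,\kappa(t)(1-\cos\omega t)\ ,\qquad
\kappa(t)=\tfrac12\int d\sigma\ \Omega\,e^{-\Omega|t|}\ \ge0\ .
\]
Hence $\sum_\mu\partial_\mu^2S=-\int dt\,\kappa(t)\,\Delta_tS$, where $\Delta_tS=S(\tau+t,{\bf r})-S(\tau,{\bf r})$. The right-hand side of (\ref{main}) acquires the term $-\beta^{-1}\int dt\,\kappa\,\langle\Delta_tS\rangle_{\bf r}$. By (ii) we have $\langle e^{-\Delta_tS}\rangle_{\bf r}=1$, so Jensen's inequality gives $\langle\Delta_tS\rangle_{\bf r}\ge0$. Thus $\nabla^2E\le0$ still holds. Statements (B) and (C) follow as before, with $Q_1Q_2$ divided by $\epsilon(0)$.

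\item Let the two lateral directions be periodic, and let all currents satisfy $\int d^4x\,j^\mu=0$, so that the zero mode of $G$ is harmless. The proofs of (A) and of the first assertion of (B) are unchanged. If one probe is a laterally homogeneous slab, $E$ does not depend on $\boldsymbol\rho$. Such a slab, linear or not, never repels the other probe. The linear case was noted in \cite{RKE}.

\item If only instantaneous Coulomb forces are kept, positivity is not needed, and confined electrons with Fermi statistics are allowed. This case is elementary and presumably known. The Hamiltonian is $H_1+H_2+V_{\bf r}$, where the bounded operator $V_{\bf r}$ is harmonic in ${\bf r}$. The free energy is concave in $V_{\bf r}$ by the Peierls--Bogoliubov inequality. This gives both the mean-value form of $\nabla^2E\le0$ and the bound (\ref{cl}). Together with $|E|\le\|V_{\bf r}\|$, these imply (B) and (C).
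\end{itemize}

With retardation, positivity cannot be dropped. An isotropic dielectric particle and a purely paramagnetic one repel \cite{FS}, and non-reciprocal bodies can have $\nabla^2E>0$ \cite{GK}. In particular, the theorem does not cover general many-electron matter with retardation.

\vskip 1mm

There remains the assumption that the field between the probes is free, which is not made in \cite{B}. It cannot be dropped either. Vacuum polarization adds to the photon propagator a positive superposition of Yukawa potentials \cite{Ue}. To second order in their charges, two identical rigid, neutral, spherical charge distributions then repel. The repulsion decays exponentially on the scale of the electron Compton wavelength, but it violates (A) and (C).

Superharmonicity does survive in an arbitrary reflection-positive, Euclidean-invariant vacuum, for a larger class of mirror configurations than pairs. Divide space into $2N$ equal wedges around an axis. Let $W$ be the dihedral group generated by the reflections in their walls, each reflection acting on functionals as $\Theta$ does. Let $f_w$, $w\in W$, be bosonic functionals supported in the first wedge, which need not be of the form (\ref{probe}). The chessboard estimate of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS} states that
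\begin{equation}\label{chess}
\Bigl|\Bigl\langle\prod_{w\in W}w(f_w)\Bigr\rangle\Bigr|^{2N}\ \le\ \prod_{w'\in W}\Bigl\langle\prod_{w\in W}w(f_{w'})\Bigr\rangle\ .
\end{equation}
Let $E_N({\bf v})$, assumed finite and continuous, be the free energy of the ring formed by a static probe at position ${\bf v}$, strictly inside the first wedge, and all its images. Translate the whole ring by a small vector ${\bf u}$ normal to the axis. The energy does not change, and the new configuration is the one on the left of (\ref{chess}), with $f_w$ the probe at ${\bf v}+w^{-1}{\bf u}$. Therefore
\begin{equation}\label{ring}
E_N({\bf v})\ \ge\ \frac1{2N}\sum_{w\in W}E_N({\bf v}+w{\bf u})\ .
\end{equation}
Averaging over the direction of ${\bf u}$ shows that $E_N$ is superharmonic in the plane normal to the axis. For $N=1$, inequality (\ref{ring}) is the concavity theorem of \cite{B}, and for $N=2$ it follows from that theorem. For $N\ge3$ it extends the theorem to rings, with interacting fields and arbitrary probes.

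\end{document}
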